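# Causality and the Suppression of Dileptons from Dropping Vector Mesons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brown, Harada, Holt, Rho and Sasaki argued that vector mesons whose masses drop with the quark condensate are nearly invisible in dileptons. Their estimate, a suppression by about ten, assumes that the $\rho$ width stays finite at the vector manifestation fixed point. We derive bounds that hold for any width and use no hadronic Lagrangian. They follow from an exact sum rule expressing the distribution of spectral weight in $\omega-k$ through Euclidean screening correlators. The longitudinal rate below mass $m$ is at most of order $\alpha^2T^3mX$, where $X$ is a Euclidean quantity. A meson with a Lorentz-invariant line shape emits at most of order $\alpha^2T^2m^2X$. The explicit constants are optimal to within factors of 3 and 1.4. If the non-static correlators stay screened up to $T_c$, the entire low-mass spectrum tends uniformly to the internal conversion of real photons. No dropping-mass peak then survives in any polarization.

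## I. Introduction

If the mass of the $\rho$ meson comes from the quark condensate, it should fall as the condensate melts. This is Brown-Rho (BR) scaling [1]. Hidden local symmetry (HLS) realizes it through the vector manifestation (VM), in which the gauge coupling $g^*$ and the mass $m^*$ vanish in proportion to $\langle\bar qq\rangle$ at $T_c$ [2]. Dileptons seemed the natural probe. The NA60 spectra [3], however, favor a broadened $\rho$ over a shifted one [4].

One possible reason is that a BR-scaled meson hardly radiates. At one loop in HLS, the violation of vector dominance reduces the rate by a factor of about two to three [5]. Brown, Harada, Holt, Rho and Sasaki [6] combined this with wave function and phase space arguments. They arrived at a factor of about ten in a weakly interacting regime of "hadronic freedom" below $T_c$ (see also [7]).

Their argument has a gap, which they point out. It needs a width that stays finite at the fixed point, whereas HLS itself gives a vanishing width and possibly a singular spectral function. It also leaves open how the decay constant scales with the condensate. Recent HLS calculations of current correlators remain at one loop [8].

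In this paper we bound the yield using only general properties of the thermal current correlator. The conclusion is that *if the non-static correlators remain screened, the yield of a BR-scaled meson vanishes at least as $\langle\bar qq\rangle^2$, whatever its width.* This power law is for a Lorentz-invariant line shape, as used in [6]. We also obtain results for arbitrary dispersion laws and polarizations.

The method builds on earlier uses of causality. Caron-Huot [9] related correlators at spacelike and lightlike separation to Matsubara correlators at complex momentum. Meyer [10] obtained Euclidean sum rules for real photons, later extended to spacelike virtuality [11]. Positivity of response functions at complex frequency and momentum is studied in [12], and bounds on smeared spectral functions from Euclidean data in [13]. What we add is the use of all light rays $\omega-k=\text{const}$, which pass through the timelike region. This gives bounds on dilepton yields that resolve masses far below $T$.

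## II. The Notion of Light-Cone Screening

### A. The current correlator in a heat bath

Let $J^\mu$ be the electromagnetic current, without the factor $e$, in a homogeneous and isotropic equilibrium state. The temperature is $T=1/\beta>0$, and the baryon density is arbitrary. Take the momentum $k$ along $z$. Write $J_\parallel=J^z$, $J_\perp=J^x$ and $\omega_n=2\pi nT$. For $a=\parallel,\perp$ define

$$\rho_a(\omega,k)=\frac12\int d^4x\,e^{i\omega t-ikz}\langle[J_a(x),J_a(0)]\rangle ,\tag{1}$$

$$G_{a,n}(z)=\int_0^\beta d\tau\int d^2x_\perp\,e^{i\omega_n\tau}\langle J_a(-i\tau,\mathbf x)J_a(0)\rangle=G_{a,-n}(z),\tag{2}$$

$$\Phi_a(t,z)=\int_0^\beta d\tau\int d^2x_\perp\langle J_a(t-i\tau,\mathbf x)J_a(0)\rangle=\int d\mu_a\,e^{-i\omega t+ikz}.\tag{3}$$

The $G_{a,n}$ are the Euclidean screening correlators. For $\omega\ne0$ one has $d\mu_a=\rho_a\,d\omega\,dk/(2\pi^2\omega)$. We use four standard properties.

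**(a) Positivity.** The measure $\mu_a$ is positive, and even in $\omega$ and in $k$.

**(b) Causality.** By the KMS condition, $-\partial_t\Phi_a=i\int d^2x_\perp\langle[J_a(x),J_a(0)]\rangle$, which vanishes for $|t|<|z|$. Hence, for $z\neq0$,

$$\Phi_a(t,z)=G_{a,0}(z)-\Psi_a(t,z),\tag{4}$$

with $\Psi_a$ even in $t$ and supported in $|t|\ge|z|$. The Matsubara correlator equals the retarded one at imaginary frequency, so

$$G_{a,n}(z)=\omega_n\int_0^\infty dt\,e^{-\omega_nt}\Psi_a(t,z),\qquad n\ge1 .\tag{5}$$

**(c) Current conservation.** Conservation and periodicity in $\tau$ make $G_{\parallel,0}$ constant on each side of $z=0$. By clustering it vanishes for $z\ne0$.

**(d) Short distances.** The integral $W_a=\int d\mu_a\,(\omega^2+T^2)^{-2}$ is finite. In QCD this follows from the operator product expansion. At fixed $k$, the $\omega$ integral is comparable to the second divided difference, in $\omega_n^2$, of the correlators with $n=0,1,2$. Contact terms cancel in this difference, and the remainder is $O(k^{-2})$.

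To leading order in $\alpha$, the dilepton rate per four-volume is [14]

$$\frac{dR}{d^4q}=\frac{\alpha^2}{3\pi^3}\,L\,n_B(\omega)\left[\frac{\rho_\parallel}{\omega^2}+\frac{2\rho_\perp}{M^2}\right].\tag{6}$$

Here $M^2=\omega^2-k^2$ and $n_B$ is the Bose factor. The lepton threshold factor obeys $L\le1$, with $L=1$ for massless leptons. After the angular integration, on $\omega>k>0$,

$$dR_\parallel=\frac{8\alpha^2}{3}L\,\omega n_B\frac{k^2}{\omega^2}\,d\mu_\parallel,\qquad dR_\perp=\frac{16\alpha^2}{3}L\,\omega n_B\frac{k^2}{M^2}\,d\mu_\perp .\tag{7}$$

The real photon rate is $dR_\gamma=(4\alpha/\pi)\,\omega n_B\,\rho_\perp(\omega,\omega)\,d\omega$.

### B. A sum rule along light rays

Put $p=\omega-k$. Let $K(\omega)=\sum_{n\ne0}c_n/(\omega-i\omega_n)$ be a finite sum that is $O(\omega^{-4})$ at infinity. We claim that for $z\ne0$

$$\int d\mu_a\,K(\omega)\,e^{-ipz}=K(0)\,G_{a,0}(z)-i\sum_{n}\frac{c_n}{\omega_n}\,e^{\omega_nz}\,G_{a,n}(z).\tag{8}$$

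To prove this, first replace $e^{-ipz}$ by $e^{i(k-v\omega)z}$ with $0<v<1$. For $n>0$,

$$\frac{e^{-iv\omega z}}{\omega-i\omega_n}=i\int_{vz}^\infty dt\,e^{-i\omega t}e^{-\omega_n(t-vz)} .$$

The half-line $t>vz$ contains all of $t\ge|z|$ and none of $t\le-|z|$. By (3)–(5), this pole therefore contributes

$$i\int_{vz}^\infty dt\,e^{-\omega_n(t-vz)}\Phi_a(t,z)=\frac{i}{\omega_n}\left[G_{a,0}(z)-e^{v\omega_nz}G_{a,n}(z)\right].\tag{9}$$

For $n<0$ the half-line is $t<vz$, and the result is again the right side of (9).

These steps are legitimate for distributions. Convolve the time kernel with a smooth unit bump of width $\epsilon$, and smear $z$ over a compact set away from zero. For small $\epsilon$, the interval $|t-vz|\le\epsilon$ misses the support of $\Psi_a$. Outside it, each exponential is merely multiplied by a constant that tends to one.

Now sum over $n$, using $\sum ic_n/\omega_n=K(0)$. Let $\epsilon\to0$ and then $v\to1$. Both limits are dominated by (d), and (8) follows.

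The most useful kernel is

$$K_*(\omega)=\frac1{\omega^2+\omega_1^2}-\frac1{\omega^2+\omega_2^2}=\frac{3\omega_1^2}{(\omega^2+\omega_1^2)(\omega^2+\omega_2^2)} .\tag{10}$$

It defines a positive, even distribution in $p$, understood in general as a finite measure:

$$D(p)=\frac1\pi\int d\omega\,K_*(\omega)\,\frac{\rho_\parallel(\omega,\omega-p)}{\omega}.\tag{11}$$

By (8) and (c), its Fourier transform is a Euclidean correlator. For $z\ne0$,

$$d(z)\equiv\int\frac{dp}{2\pi}D(p)e^{-ipz}=\frac{\cosh(\omega_2z)}{\omega_2^2}G_{\parallel,2}(z)-\frac{\cosh(\omega_1z)}{\omega_1^2}G_{\parallel,1}(z).\tag{12}$$

In particular, $d$ is continuous and $|d(z)|\le d(0)$.

### C. The screening conditions

Our bounds involve the quantities

$$X_m=\int_{|z|<2\pi/m}dz\left(1-\frac{m|z|}{2\pi}\right)d(z)=\frac1m\int dp\,D(p)\left[\frac{\sin(\pi p/m)}{\pi p/m}\right]^2\tag{13}$$

and $X=\operatorname{ess\,sup}D$, with $X=\infty$ if $D$ has no bounded density. The quantity $X_m$ is always finite and needs only distances below $2\pi/m$. One has

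$$X_m\le X\le\int dz\,|d(z)| .\tag{14}$$

Consider a family of states with temperatures in a compact interval $T_f\le T\le T_c$, where $T_f>0$. We name two conditions on it.

* **(S1)** $X$ is bounded on the family.
* **(S2)** $W_\perp$ is bounded on the family. For each $n\ge1$, the tail $\int_{|z|>\ell}dz\,e^{\omega_n|z|}|G_{\perp,n}(z)|$ tends to zero as $\ell\to\infty$, uniformly on the family.

Both hold if the $W_a$ are bounded and

$$|G_{a,n}(z)|\le C_n\,e^{-(\omega_n+\delta_n)|z|},\qquad |z|\ge1/T,\quad n\ge1,$$

with $C_n$ and $\delta_n>0$ independent of the state. In other words, it suffices that the non-static screening masses stay above the Matsubara frequencies.

Such a gap is found at weak coupling and on the lattice above $T_c$ [10,15]. It is also expected at a thermal phase transition, where only the static sector becomes critical [16]. No condition is placed on the decay of static correlators. We do not derive (S1) or (S2) from the QCD Lagrangian, and we indicate where each is used.

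## III. Some Consequences of the Sum Rule

### A. A stable vector meson

Take a spectral tensor $(q^\mu q^\nu-q^2g^{\mu\nu})\,\sigma(q^2)$ for $\omega>0$, with $\sigma(s)=\pi f^2\delta(s-m^2)$. Then $\rho_\parallel=\omega^2\sigma$ and $\rho_\perp=M^2\sigma$. With $E_n^2=\omega_n^2+m^2$ and $z\neq0$,

$$G_{\parallel,n}=-\omega_n^2f^2\,\frac{e^{-E_n|z|}}{2E_n},\qquad G_{\perp,n}=m^2f^2\,\frac{e^{-E_n|z|}}{2E_n}.\tag{15}$$

Equation (11) gives

$$D(p)=\frac{f^2}{m^2+p^2}\,\Omega^2K_*(\Omega),\qquad \Omega=\frac{m^2+p^2}{2p}.\tag{16}$$

The same expression follows from Fourier transforming (12) with (15), which checks the sum rule. The maximum of $\Omega^2K_*(\Omega)$ is $1/3$. Hence $X\le f^2/(3m^2)$, with asymptotic equality as $m/T\to0$. Also, $\int dz\,e^{\omega_n|z|}G_{\perp,n}\le2f^2$.

A sharp meson with dropping mass therefore satisfies (S1) and (S2) if $f=O(m)$. The conditions do not exclude BR scaling by assumption. If instead $f$ stays fixed as $m\to0$, both conditions fail and the meson remains visible, so they cannot simply be omitted.

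### B. Spectral weight on the light cone

Suppose $D$ has an atom at $p=0$. Let $\nu(d\omega)$ be the restriction of $\mu_\parallel$ to the line $\omega=k$. We show that

$$\nu(d\omega)=(A+B\omega^2)\,d\omega,\qquad A,B\ge0 .\tag{17}$$

Let $\varphi$ be smooth with support in $(-\ell,0)$, and put $\hat\varphi(\omega)=\int ds\,\varphi(s)e^{-i\omega s}$. For $z>\ell$, (b) and (c) give

$$\int d\mu_\parallel\,\hat\varphi(\omega)e^{-ipz}=\int ds\,\varphi(s)\,\Phi_\parallel(z+s,z)=0 .$$

Average over $\ell<z<Z$ and let $Z\to\infty$. Only $p=0$ survives, so $\int\hat\varphi\,d\nu=0$. The Fourier transform of $\nu$ thus vanishes for $s<0$, and by evenness also for $s>0$. Hence $\nu$ has a polynomial density. Properties (a) and (d) reduce it to (17).

This is a version of the rigidity of Nevanlinna measures on coordinate hyperplanes [17]. Physically, weight exactly on the light cone must be a massless pole that is undamped at *all* momenta. A mode with such a sharp dispersion law behaves as a free particle in the heat bath [18].

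## IV. Dileptons

### A. Peak height and yield near the fixed point

The spectral function of [6] has the Lorentz-invariant form of Sec. III A, with

$$\sigma(s)=\frac{f_\sigma^{*2}\sqrt s\,\Gamma^*}{(s-m^{*2})^2+s\Gamma^{*2}} .\tag{18}$$

Its height at the pole is $f_\sigma^{*2}/(m^*\Gamma^*)$. For $f_\sigma^*\propto m^*\propto g^*$, the height vanishes if $\Gamma^*$ stays finite and diverges if $\Gamma^*\propto g^{*2}$. This is the ambiguity left open in [6].

The yield, however, is controlled by the area

$$F^2(m)=\frac1\pi\int_0^{m^2}ds\,\sigma(s).\tag{19}$$

Let $R_\sigma(m)$ be the rate from $\sigma$ with $M\le m$, summed over polarizations. With $E^2=k^2+s$, Eq. (6) gives

$$R_\sigma(m)=\frac{2\alpha^2}{\pi^2}\int_0^{m^2}ds\,L\,\sigma(s)\int_0^\infty dk\,\frac{k^2n_B(E)}{E}\le\frac\pi3\,\alpha^2T^2F^2(m).\tag{20}$$

We used $k^2n_B(E)/E\le k\,n_B(k)$. For massless leptons, equality is approached as $m/T\to0$.

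### B. Suppression at arbitrary width

Our results are the following.

1. **Longitudinal pairs.** In every state obeying (a)–(d), and for every $m>0$, the longitudinal rate with $M\le m$ satisfies
$$R_\parallel(m)\le\frac{32\pi}{9}\,\alpha^2T^3\,m\,X_m .\tag{21}$$
The constant cannot be lowered by more than a factor of 3.

2. **A BR-scaled meson.** Suppose the timelike spectral tensor is a Lorentz-invariant term with arbitrary $\sigma\ge0$, plus a positive remainder. Then for every $m>0$,
$$R_\sigma(m)\le4.36\,\alpha^2T^2\,m^2X\left(1+\frac{m^2}{8\pi^2T^2}\right)^2 .\tag{22}$$
The constant cannot be lowered below $\pi$.

3. **No peak in any polarization.** Assume (S1) and (S2), and take massless leptons. Let $w$ be continuous with compact support in $(0,\infty)$. Let $\chi$ be a bounded continuous function of $\omega/T$ that vanishes below some positive cut. Then
$$\lim_{m\to0}\ \sup_{\rm states}\left|\int dR\,\chi\,w\!\left(\frac{M^2}{m^2}\right)-\frac{\alpha}{3\pi}\int dR_\gamma\,\chi\int_0^\infty\frac{du}{u}\,w(u)\right|=0 .\tag{23}$$

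4. **Without the screening conditions.** Assume only that $d(z;T)\to d(z;T_c)$ for each $z\ne0$ as $T\to T_c$, with $d(0;T)$ bounded. Then $R_\parallel(m(T))\to0$ whenever $m(T)\to0$, unless the correlator at $T_c$ contains the undamped massless pole (17).

The derivations follow in the same order.

#### 1. Longitudinal pairs

Euler's product for $\sinh$ gives, for $\omega>0$,

$$\omega n_B=Te^{-\beta\omega/2}\prod_{n\ge1}\left(1+\frac{\omega^2}{\omega_n^2}\right)^{-1}\le\frac43\,T\omega_1^2K_*(\omega).\tag{24}$$

A pair with $0<M\le m$ and $k>0$ has $0<p\le m$, because $M^2=p(\omega+k)$. With $x=p/m$,

$$\frac k\omega=\frac{M^2-p^2}{M^2+p^2}\le\frac{1-x^2}{1+x^2}\le\frac{\sin\pi x}{\pi x}.\tag{25}$$

The last step is Redheffer's inequality [19]. Insert (24) and (25) into (7). By (11), the measure $K_*d\mu_\parallel$ projects onto $D(p)\,dp/2\pi$, so

$$R_\parallel(m)\le\frac{64\pi}{9}\alpha^2T^3\int_0^mdp\,D(p)\left[\frac{\sin(\pi p/m)}{\pi p/m}\right]^2 .$$

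Since $D$ is positive and even, the integral is at most $mX_m/2$. This proves (21).

To test the constant, take $J^0=-\nabla\cdot\mathbf P$ and $\mathbf J=\partial_t\mathbf P$. Here $\mathbf P$ is a free field with dispersion $\omega^2=m^2+v^2k^2$ and $0<v<1$. This current obeys (a)–(d), and

$$\rho_\parallel=\pi Z\omega^2\,\mathrm{sgn}(\omega)\,\delta(\omega^2-m^2-v^2k^2).$$

As $v\to0$, $D(p)$ tends boundedly to $ZK_*(m)$, so $X_m\to ZK_*(m)$. For massless leptons, $R_\parallel(m)\to(2\alpha^2/9\pi)Zm^2n_B(m)$. Letting $m/T\to0$ as well,

$$\frac{R_\parallel(m)}{\alpha^2T^3mX_m}\to\frac{32\pi}{27}.$$

This is one third of the bound. The linear power of $m$ is therefore optimal.

#### 2. A BR-scaled meson

Lorentz invariance improves the power, because fast pairs lie closer to the light cone. If $M\le m$ and $k_0\le k\le k_1$, then $0<p\le m^2/(2k_0)$. In this region use $\rho_\parallel\ge\omega^2\sigma$ and $\omega\,d\omega=ds/2$. Since $K_*$ is decreasing,

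$$\frac{m^2X}{2k_0}\ge\int_0^{m^2/2k_0}dp\,D(p)\ge\frac{F^2(m)}2\int_{k_0}^{k_1}dk\,K_*\!\left(\sqrt{k^2+m^2}\right).\tag{26}$$

Choose $k_0=3\omega_1/4$ and $k_1=\infty$. Then

$$k_0\int_{k_0}^\infty dk\,K_*(k)=\frac34\left(\arctan\frac43-\frac12\arctan\frac83\right)>0.2409 .$$

For $k\ge k_0$, the mass lowers $K_*$ by at most the factor

$$\left(1+\frac{16m^2}{25\omega_1^2}\right)\left(1+\frac{16m^2}{73\omega_1^2}\right)\le\left(1+\frac{m^2}{2\omega_1^2}\right)^2 .$$

Hence

$$F^2(m)\le4.16\,m^2X\left(1+\frac{m^2}{8\pi^2T^2}\right)^2 .\tag{27}$$

With (20), this proves (22). For the stable meson of Sec. III A, $R_\sigma/(\alpha^2T^2m^2X)\to\pi$ as $m/T\to0$, which shows that the constant is at least $\pi$.

If the Lorentz-invariant form is trusted only up to a finite $k_1$, Eq. (26) still applies with any $k_0<k_1$. Only the constant changes.

For a narrow line, $F^2(2m^*)\simeq f_\sigma^{*2}$. Under (S1), Eq. (27) then settles the scaling question of [6] as an inequality: *$f_\sigma^*$ vanishes at least as fast as $m^*\propto\langle\bar qq\rangle$.* In the singular case of Sec. IV A, the peak grows as $1/g^*$ while its yield falls as $g^{*2}$.

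#### 3. No peak in any polarization

Use units with $T=1$. The longitudinal contribution to (23) is $O(m)$ uniformly, by (21) and (S1). For the transverse contribution, introduce

$$K_0(\omega)=\omega^2\prod_{n=1}^3(\omega^2+\omega_n^2)^{-1}.$$

For a bounded continuous $h(\omega)$, let $N_h(p)\,dp$ be the projection of $hK_0\,d\mu_\perp$ onto the $p$ axis. We first show that $N_h$ is continuous in $p$, uniformly over the family.

*Rational $h$.* Let $h=1$, or let $h$ be a finite combination of the functions $(\omega-i\omega_n)^{-1}$ with $|n|\ge4$. Then (8) applies to $K=hK_0$. The static term is absent because $K(0)=0$.

By (S2), the Fourier transform $r(z)$ of $N_h$ is uniformly bounded and has uniformly small integrable tails. Thus $N_h$ is a uniformly bounded function, and

$$2\pi|N_h(p)-N_h(p')|\le|p-p'|\,\ell^2\sup|r|+2\int_{|z|>\ell}|r|\,dz .$$

Choosing first $\ell$ large and then $|p-p'|$ small gives equicontinuity. In particular, $0\le N_1\le b$ for a constant $b$ common to all states.

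*General $h$.* The functions $(\omega-i\omega_n)^{-1}$, $|n|\ge4$, span a dense subspace of $C_0(\mathbb R)$, the continuous functions vanishing at infinity. Indeed, suppose a finite complex measure annihilates them all. Its Cauchy transform is bounded for $|\mathrm{Im}\,\zeta|\ge1$ and vanishes at these $i\omega_n$. Since $\sum1/\omega_n=\infty$, the zeros violate the Blaschke condition in both half-planes. The transform, and hence the measure, is zero.

Positivity of $\mu_\perp$ gives

$$|N_h-N_{h'}|\le b\,\|h-h'\|_\infty .\tag{28}$$

Equicontinuity therefore extends to every $h\in C_0(\mathbb R)$, and holds uniformly on compact sets of such $h$. For each $p$, the positive functional $h\mapsto N_h(p)$ is a measure in $\omega$, which we write as

$$N_h(p)=\int d\omega\,h\,K_0\,\frac{\rho_\perp(\omega,\omega-p)}{2\pi^2\omega}.\tag{29}$$

At $p=0$ this defines the light-cone spectral function in $dR_\gamma$. It agrees with the pointwise value wherever $\rho_\perp$ is continuous. The bound $N_1\le b$ also makes $\int dR_\gamma\,\chi$ uniformly bounded.

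*The limit.* Put $p=m^2y$, so that $u=M^2/m^2=y(2\omega-m^2y)$. The supports of $w$ and $\chi$ confine $y$ to an interval $(0,y_1]$ independent of $m$. For small $m$, the transverse contribution is

$$\int_0^{y_1}dy\,N_{h_{m,y}}(m^2y),\qquad h_{m,y}=\frac{16\alpha^2}{3}\,\frac{\omega n_B\chi}{K_0}\,(\omega-m^2y)^2\,\frac{w(u)}u .\tag{30}$$

The function $w(u)/u$, extended by zero, is bounded and uniformly continuous. The other factors decay exponentially in $\omega$. Hence $h_{m,y}\to h_{0,y}$ uniformly in $y$ and $\omega$, and the set $\{h_{0,y}:0\le y\le y_1\}$ is compact in $C_0(\mathbb R)$.

By (28) and equicontinuity, (30) differs from $\int dy\,N_{h_{0,y}}(0)$ by an amount that tends to zero uniformly over the family. Changing variables to $u=2\omega y$ in (29), the latter integral is

$$\frac{4\alpha^2}{3\pi^2}\int d\omega\,\omega n_B\,\chi\,\rho_\perp(\omega,\omega)\int\frac{du}u\,w(u).$$

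This is the second term of (23), which completes the proof.

The limit is the Kroll-Wada conversion formula [20]. For one fixed, smooth spectral function it is familiar, and it has been examined in hadronic and weak-coupling calculations [21]. The new point is its uniformity. It continues to hold when the medium has a scale $m^*$ that vanishes as fast as the observed mass.

#### 4. Without the screening conditions

Fix $m_0>0$. Once $m(T)\le m_0$, Eq. (21) gives

$$R_\parallel(m(T))\le\frac{32\pi}9\,\alpha^2T^3\,m_0X_{m_0}(T).$$

The integral defining $X_{m_0}$ has finite range, so $X_{m_0}(T)\to X_{m_0}(T_c)$ by bounded convergence. By (13), as $m_0\to0$ the product $m_0X_{m_0}(T_c)$ tends to the weight of the atom of $D$ at $p=0$. This weight is zero unless the pole (17) is present.

In the VM, the residue of the massless pole in the vector channel vanishes at $T_c$ [2,6], so the exception does not arise there.

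## V. What an Experiment Can "See"

Collective flow does not change invariant masses. Equations (21) and (22) can therefore be integrated over any fireball in local equilibrium. For example, if the BR-scaled line lies below $\lambda m^*$, the number of pairs it emits obeys

$$N_{\rm BR}\le4.36\,\alpha^2\lambda^2\int d^4x\;T^2m^{*2}X\left(1+\frac{\lambda^2m^{*2}}{8\pi^2T^2}\right)^2 .\tag{31}$$

Under (S1), the region closest to $T_c$ contributes with weight at most of order $\langle\bar qq\rangle^2$.

Result 3 covers lines with no Lorentz invariance at all. Take any component confined to $|M/m^*-1|\le\delta$, and choose $w$ to be a narrow bump covering this window. By (23), its limiting rate above a fixed energy cut is at most of order $\alpha\delta$ times the photon rate. If $\delta\to0$ with $m^*$, the rate vanishes. A broad line fares no better, since it merges into the featureless $dM/M$ conversion spectrum.

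Reference [6] proposed a strong enhancement near $T_c$ as the signature of a vanishing width. Under the screening conditions, a vanishing width produces no such enhancement of the yield. Conversely, a line whose yield survived as $m^*\to0$ would imply that a non-static screening mass approaches its Matsubara frequency, or that a screening amplitude diverges. At zero baryon density this can be checked with Euclidean correlators alone.

## VI. Comments and Conclusions

Dileptons become blind to a dropping vector meson for a reason more general than hadronic freedom. A light meson that radiates appreciably must put spectral weight close to the light cone. Causality converts that weight into a long-range tail of the non-static Euclidean correlators, and screening forbids such a tail. The estimated factor of ten at finite width is thus replaced, near the fixed point, by a suppression that grows without limit at any width and has an optimal exponent.

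The results have the following limits.

* Inequalities (21) and (22) hold at every mass. Their vanishing as powers of $m^*$ uses (S1), and (23) also uses (S2). These conditions are expected but unproved in QCD. Result 4 is what remains without them.
* We know of no lattice determination of $X$ below $T_c$, so we quote no numerical yield. In particular, we do not derive the factor of ten at masses of several hundred MeV.
* We have no rate of convergence in (23).
* For dimuons, the threshold cuts off the limit $m\to0$. The finite-mass inequalities are then the relevant statements.
* Local equilibrium is assumed throughout.

A lattice calculation of $G_{\parallel,1}$ and $G_{\parallel,2}$ near the crossover would give $X_m$ without analytic continuation, although the factors $\cosh(\omega_nz)$ amplify the noise. Equation (21) would then place a numerical ceiling on low-mass longitudinal emission that every model must respect.
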